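# The exact connectivity of incidence graphs of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0\le r<s\le d-1$, join two $r$-faces of a $d$-polytope when they lie in a common $s$-face. We prove that the least possible vertex connectivity of this graph is
$$\min\Big\{\binom d{r+1},\ \sum_{j=1}^{s-r}\binom{r+1}j\binom{d-r}j\Big\}.$$
Sallee bounded this quantity in 1967. The case $r=0$ is Balinski's theorem, and the case $s=r+1$ is a theorem of Athanasiadis. We also show that every separator of this size is the neighbourhood of a single face or the set of $r$-faces of an abstract simplex on $d$ vertices. The proofs are combinatorial and also apply to cell decompositions of manifolds.

## 1. Introduction

Let $P$ be a convex $d$-polytope and let $0\le r<s\le d-1$. The graph $\mathcal G_{r,s}(P)$ has the $r$-faces of $P$ as nodes, and two of them are adjacent if some $s$-face contains both.

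A *separator* of a graph is a set of nodes whose deletion leaves at least two components. A graph is *$m$-connected* if it has more than $m$ nodes and no separator of size less than $m$. Let $m_{r,s}(d)$ be the largest $m$ such that $\mathcal G_{r,s}(P)$ is $m$-connected for every $d$-polytope $P$.

### Previous results

Balinski [2] proved that $m_{0,1}(d)=d$. Sallee [7] gave upper and lower bounds on $m_{r,s}(d)$ for general $r$ and $s$; I follow the account of his work in [1, Remark 1.2]. For consecutive dimensions his bounds read
$$(k+1)(d-k)-k\le m_{k,k+1}(d)\le (k+1)(d-k).$$
Athanasiadis [1, Theorem 1.1] closed this gap:
$$m_{k,k+1}(d)=\begin{cases}(k+1)(d-k),& k\le d-3,\\ d,& k=d-2.\end{cases}\tag{1}$$
He conjectured the same bounds for Cohen–Macaulay regular cell complexes with the intersection property [1, Conjecture 6.2]. As I recall, that conjecture was proved in Wotzlaw's thesis [9].

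Hathcock and Yu [5] and Lee [6] treat consecutive dimensions under a different rule, in which deleting a $k$-face also deletes every $(k+1)$-face containing it. I know of no earlier determination of $m_{r,s}(d)$ for general $r$ and $s$.

### Results

Put
$$B=\binom d{r+1},\qquad D=\sum_{j=1}^{s-r}\binom{r+1}{j}\binom{d-r}{j}.$$

**Theorem 1.** *For all $0\le r<s\le d-1$, we have $m_{r,s}(d)=\min\{B,D\}$.*

**Theorem 2.** *Let $P$ be a $d$-polytope and let $S$ be a separator of $\mathcal G_{r,s}(P)$ with $|S|=\min\{B,D\}$. Then at least one of the following holds.*

1. *$|S|=D$, and $S$ is the set of neighbours of a single $r$-face.*
2. *$|S|=B$, all members of $S$ are simplices, and their vertex sets are exactly the $(r+1)$-subsets of some set of $d$ vertices of $P$.*

For $s=r+1$, Theorem 1 is (1). For larger $s$ it is in general much stronger than the bound inherited from (1). For example, (1) gives $m_{2,4}(10)\ge24$, while the true value is $108$. For fixed $r$ and $s$, the value grows like $d^{\min\{s-r,\,r+1\}}$.

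Theorem 2 strengthens (1) for the very graphs considered in [1]. If $1\le k\le d-3$ and $(d,k)\ne(4,1)$, then $(k+1)(d-k)<\binom d{k+1}$. In this range, deleting $(k+1)(d-k)$ nodes disconnects $\mathcal G_{k,k+1}(P)$ only if they are the neighbours of one node.

We prove both theorems for a class of lattices defined in Section 2. Besides polytopes, it covers every regular cell decomposition, with the intersection property, of a closed connected $(d-1)$-manifold. We also obtain the following extension of Athanasiadis' conjecture to all pairs $(r,s)$.

**Corollary 3.** *Let $\mathcal C$ be a finite, pure, strongly connected $d$-dimensional regular cell complex with the intersection property. Then $\mathcal G_{r,s}(\mathcal C)$ is $\min\{B,D\}$-connected for all $0\le r<s\le d-1$.*

The new contributions are the sharp lower bound for general $(r,s)$ and Theorem 2. I claim no novelty for the upper bound, which comes from two standard examples, or for the case $s=r+1$ of Corollary 3.

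### Method

Each flag of faces determines $\binom{d+1}{r+1}$ disjoint connected sets of $r$-faces. They are analogues of Schubert cells, and they exhibit the graph of the simplex as a minor of $\mathcal G_{r,s}(P)$. This is a combinatorial version of Grünbaum's theorem [4] that the boundary complex of a polytope refines that of a simplex.

The key observation is that changing one face of the flag only shrinks $B$ of these sets, up to relabelling. The number $D$ governs what happens at one flag, and $B$ governs the passage from one flag to the next.

## 2. Lattices, flags and classes

Call a finite graded lattice *admissible* if:

- **(L1)** every interval of length $2$ has exactly two middle elements;
- **(L2)** for every interval $[x,y]$ of length at least $3$, the comparability graph of the open interval $(x,y)$ is connected.

Intervals and duals of admissible lattices are admissible. The face lattice of a $d$-polytope is admissible of rank $d+1$, with $k$-faces having rank $k+1$.

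Let $L$ be admissible of rank $n$. Write $x\lessdot y$ if $y$ covers $x$, and put $[j]=\{1,\dots,j\}$. A *flag* is a maximal chain $\Phi=(\Phi_0\lessdot\dots\lessdot\Phi_n)$. By (L1), for $1\le i\le n-1$ exactly one flag differs from $\Phi$ in rank $i$ alone. We call it the *$i$-flip* of $\Phi$.

A set of elements of equal rank is *linked* if it is nonempty and connected under the relation of having a common upper cover.

**Lemma 4.**

(a) *If $x\le y<z$, there is $w$ with $x\lessdot w\le z$ and $w\not\le y$. The dual statement also holds. In particular, every element is a join of atoms and a meet of coatoms.*

(b) *Any two flags are joined by a sequence of flips. Two flags through an element $x$ are joined by flips that keep $x$.*

(c) *If $h$ is a coatom, the set of atoms not below $h$ is linked.*

*Proof.* (a) Use induction on $\operatorname{rk}y-\operatorname{rk}x$. The case $x=y$ is clear. Otherwise choose $x'$ with $x\lessdot x'\le y$. By induction there is $w'$ with $x'\lessdot w'\le z$ and $w'\not\le y$. Let $w$ be the middle element of $[x,w']$ other than $x'$. Since $w\vee x'=w'$, we have $w\not\le y$.

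(b) This is clear for $n\le2$. For $n\ge3$, two flags through $x\ne\hat0,\hat1$ are joined by flips keeping $x$, by induction applied to $[\hat0,x]$ and $[x,\hat1]$. Comparable elements lie in a common flag, so (L2) finishes the proof.

(c) For $n\le2$ there is exactly one such atom. An admissible lattice of rank $3$ is the face lattice of a polygon. The vertices of a polygon outside a given vertex or edge form a path, which settles $n=3$.

Let $n\ge4$ and use induction. Let $\Gamma$ be the graph on the atoms not below $h$, two being adjacent if they have a common upper cover. For a node $v$ of $\Gamma$, let $K(v)$ be its component.

For an atom $v\le h$, let $E_v=\{e\gtrdot v:e\not\le h\}$. For $e\in E_v$, the other atom $v_e$ below $e$ is a node of $\Gamma$. By induction applied to $[v,\hat1]$, the set $E_v$ is linked. If $e,e'\in E_v$ have a common upper cover $p$, then $p\wedge h$ is a vertex or edge of the polygon $p$. Hence $v_e$ and $v_{e'}$ are joined in $\Gamma$. So all the $v_e$ lie in one component of $\Gamma$, which we call $K(v)$.

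We claim that $K(v)=K(w)$ whenever atoms $v,w$ have a common upper cover $e$. This is immediate unless $v,w\le h$. In that case (a) gives $p\gtrdot e$ with $p\not\le h$, so that $p\wedge h=e$. The remaining vertices of the polygon $p$ form a path in $\Gamma$ that meets both $K(v)$ and $K(w)$.

By (b), the set of all atoms is linked. Hence $K$ is constant and $\Gamma$ is connected. ∎

For a flag $\Phi$ and a set $I\subseteq[n]$, define the *class with label $I$* by
$$C_\Phi(I)=\{x\in L:\ \operatorname{rk}(x\wedge\Phi_j)=|I\cap[j]|\ \text{ for }0\le j\le n\}.$$
Its members have rank $|I|$. For a fixed flag, classes with different labels are disjoint, though they need not cover $L$. Note that $C_\Phi([k])=\{\Phi_k\}$. Let $\tau_i$ denote the transposition of $i$ and $i+1$.

**Lemma 5.**

(a) *Every class $C_\Phi(I)$ is linked, and in particular nonempty.*

(b) *If $I\subseteq K$ and $y\in C_\Phi(K)$, then some $x\in C_\Phi(I)$ satisfies $x\le y$.*

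(c) *If $\Psi$ is the $i$-flip of $\Phi$ and $i\notin I$, then $C_\Psi(\tau_iI)\subseteq C_\Phi(I)$.*

*Proof.* (a) Use induction on $n$, the case $n=0$ being trivial. Put $h=\Phi_{n-1}$. Let $C'$ be the class of $[\hat0,h]$ with label $I\setminus\{n\}$, taken with respect to the flag $(\Phi_0,\dots,\Phi_{n-1})$. It is linked by induction.

If $n\notin I$, then $C_\Phi(I)=C'$. If $n\in I$, then
$$C_\Phi(I)=\bigcup_{u\in C'}U(u),\qquad U(u)=\{x\gtrdot u:\ x\not\le h\}.$$
Each $U(u)$ is linked, by Lemma 4(c) applied to $[u,\hat1]$.

Suppose that $u,u'\in C'$ have a common upper cover $z\le h$. Choose $y\gtrdot z$ with $y\not\le h$. Let $x$ and $x'$ be the middle elements other than $z$ of $[u,y]$ and $[u',y]$. Since $x\vee z=x'\vee z=y$, we have $x\in U(u)$ and $x'\in U(u')$. Both are covered by $y$. Hence the union is linked.

(b) The distinct elements $y\wedge\Phi_j$ form a flag of $[\hat0,y]$. Write $K=\{k_1<k_2<\cdots\}$. By (a), we may choose $x$ in the class of this flag with label $\{l:k_l\in I\}$. Then $x\wedge\Phi_j=x\wedge(y\wedge\Phi_j)$ has rank $|I\cap[j]|$ for every $j$.

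(c) Let $x\in C_\Psi(\tau_iI)$. For $j\ne i$ we have $\Phi_j=\Psi_j$ and $|\tau_iI\cap[j]|=|I\cap[j]|$. So only the condition at $j=i$ needs checking.

Since $i+1\notin\tau_iI$, we have $x\wedge\Psi_{i+1}=x\wedge\Psi_i$. Therefore
$$x\wedge\Phi_i=x\wedge\Psi_{i+1}\wedge\Phi_i=x\wedge\Psi_i\wedge\Phi_i=x\wedge\Phi_{i-1}.$$
This element has rank $|I\cap[i-1]|=|I\cap[i]|$. ∎

**Notation.** From now on,
$$n=d+1,\qquad a=r+1,\qquad b=s+1,\qquad t=b-a,\qquad c=n-a.$$
Thus $1\le a<b\le n-1$ and $c\ge2$, and
$$B=\binom{n-1}a,\qquad D=\sum_{j=1}^t\binom aj\binom cj.$$
Let $G$ be the graph on the rank-$a$ elements of $L$, two being adjacent if they lie below a common element of rank $b$. For the face lattice of $P$ this is $\mathcal G_{r,s}(P)$. Every linked set of nodes induces a connected subgraph of $G$.

## 3. The simplex

Let $J$ be the graph on the $a$-subsets of $[n]$ in which $X$ and $Y$ are adjacent if $1\le|X\setminus Y|\le t$. This is the graph $\mathcal G_{r,s}$ of the $d$-simplex, and it is $D$-regular. Write $N(U)$ for the set of neighbours of $U$. A *non-neighbour* of $U$ is a node outside $N(U)\cup\{U\}$.

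Fix $u\in U$ and $v\notin U$. Let $\mu$ and $\nu$ be the numbers of neighbours of $U$ containing $u$ and $v$, respectively. These numbers do not depend on the choices, and $\nu\ge a$.

Among the members of $N(U)\cup\{U\}$, count those containing $u$ but not $v$, and subtract the number containing $v$ but not $u$. This gives
$$\mu+1-\nu=\sum_{j=0}^{t}\binom{a-1}j\binom{c-1}j-\sum_{j=0}^{t-1}\binom{a-1}j\binom{c-1}j=\binom{a-1}t\binom{c-1}t.$$
If a node has at least two non-neighbours, then $a,c\ge t+1$, and one of these inequalities is strict. Hence
$$\mu>\nu\quad\text{if the nodes of $J$ have at least two non-neighbours.}\tag{2}$$

The next lemma is essentially a case of a theorem of Wang and Zhang [8, Theorem 1.2] on cross-intersecting families, as one sees by complementing the members of $\mathcal V$. We give a short direct proof.

**Lemma 6.** *Partition the nodes of $J$ into sets $\mathcal U,T,\mathcal V$, where $\mathcal U$ and $\mathcal V$ are nonempty and no edge joins them. Then $|T|\ge D$. If $|T|=D$, then one of $\mathcal U,\mathcal V$ is a singleton $\{I\}$, and $T=N(I)$.*

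*Proof.* Fix $U\in\mathcal U$ and $V\in\mathcal V$. Match $U\setminus V$ with $V\setminus U$ in pairs $\{u_l,v_l\}$, where $u_l\in U$. Consider an orbit $O$ of $a$-sets under the group generated by the transpositions $(u_l\,v_l)$.

All members of $O$ meet the same pairs in exactly one point. A member is determined by which of those pairs contribute $v_l$. This identifies $O$ with a Boolean lattice.

By [3], a Boolean lattice has a partition into saturated chains that are symmetric about the middle rank. For such a chain $X_0,\dots,X_\ell$ there is an integer $e\ge0$ with
$$|X_j\setminus U|=e+j,\qquad |X_j\setminus V|=e+\ell-j,\qquad |X_i\setminus X_j|=|i-j|.$$
So the chain contains equally many neighbours of $U$ and of $V$, say $q$ of each, and $q\le t$. It contains at least $q$ members of $T$, for the following reasons.

- If it misses $\mathcal U$, its $q$ neighbours of $U$ lie in $T$.
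- If it misses $\mathcal V$, its $q$ neighbours of $V$ lie in $T$.
- If it meets both, choose $X_i\in\mathcal U$ and $X_j\in\mathcal V$ with $|i-j|$ minimal. Then $|i-j|>t$, and all terms between them lie in $T$.

Thus $|T\cap O|\ge|N(U)\cap O|$ for every orbit $O$, and so $|T|\ge D$.

Now suppose that $|T|=D$ and $|\mathcal U|\ge2$. Then $\mu>\nu$ by (2). Also $|T\cap O|=|N(U)\cap O|$ for every orbit of every matching. Let $\mathbf 1_X\in\mathbb R^n$ be the indicator vector of $X$, and put
$$z=\sum_{X\in T}\mathbf 1_X-\sum_{X\in N(U)}\mathbf 1_X .$$
On each orbit, the coordinates of $\mathbf 1_X$ outside $U\triangle V$ are constant, and so is the sum of the coordinates at $u_l$ and $v_l$. Hence $z$ vanishes outside $U\triangle V$. Since the matching is arbitrary, $z_u+z_v=0$ for all $u\in U\setminus V$ and $v\in V\setminus U$. So $z$ is a multiple of $\mathbf 1_U-\mathbf 1_V$.

We have $\sum_{X\in N(U)}\mathbf 1_X=\nu\mathbf 1_{[n]}+(\mu-\nu)\mathbf 1_U$. It follows that the point
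$$w=\frac1{\mu-\nu}\Big(\sum_{X\in T}\mathbf 1_X-\nu\mathbf 1_{[n]}\Big),$$
which depends only on $T$, lies on the line through $\mathbf 1_U$ and $\mathbf 1_V$. This holds for all $U\in\mathcal U$ and $V\in\mathcal V$.

No three distinct $0/1$ vectors are collinear. Using two different members of $\mathcal U$, we get $w=\mathbf 1_V$ for every $V\in\mathcal V$. So $|\mathcal V|=1$.

Finally, if one side is $\{I\}$, then $N(I)\subseteq T$, and both sets have size $D$. ∎

## 4. Proof of Theorem 1

**Upper bound.** For the simplex the graph is $D$-regular, so $m_{r,s}(d)\le D$.

In a bipyramid over a $(d-1)$-simplex, no proper face contains both apices. The $r$-faces containing neither apex are the $B$ faces of dimension $r$ of the base. Deleting them separates the $r$-faces through one apex from those through the other. So $m_{r,s}(d)\le B$.

**Lower bound.** Let $L$ be any admissible lattice of rank $n$. By Lemma 5(a), the graph $G$ has at least $\binom na>B$ nodes.

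Let $S$ be a separator of $G$. Colour the nodes outside $S$ red and blue, using both colours, so that adjacent nodes have the same colour.

For a flag $\Phi$, let $S_\Phi$ be the set of $a$-subsets $I\subseteq[n]$ for which $C_\Phi(I)$ meets $S$. Since the classes are disjoint, $|S_\Phi|\le|S|$. Call the other $a$-subsets *free* for $\Phi$. By Lemma 5(a), the class of a free label is monochromatic, and we give the label that colour. This colouring has three properties.

- **(P1)** Free labels that are adjacent in $J$ have the same colour. Indeed, they lie in a common $b$-set $K$. By Lemma 5(a,b), both classes have members below a common element of $C_\Phi(K)$.
- **(P2)** Let $\Psi$ be the $i$-flip of $\Phi$. If $I$ is free for $\Phi$ and $i\notin I$, then $\tau_iI$ is free for $\Psi$ and has the same colour. This follows from Lemma 5(a,c).
- **(P3)** If $\Phi_a\notin S$, then $[a]$ is free for $\Phi$ and has the colour of $\Phi_a$.

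Suppose that $|S|<\min\{B,D\}$. Every flag $\Phi$ has a free label. Since $|S_\Phi|<D$, Lemma 6 and (P1) show that all its free labels have the same colour. Call this the colour of $\Phi$.

There are $B$ labels avoiding a given index $i$, and $|S_\Phi|<B$. So one of them is free. By (P2), the $i$-flip of $\Phi$ has the same colour as $\Phi$.

By Lemma 4(b), all flags have the same colour. By (P3), so do all nodes outside $S$. This is a contradiction. ∎

## 5. Proof of Theorem 2

We again work in an arbitrary admissible lattice. Vertices are atoms, and $x$ is a *simplex* if $[\hat0,x]$ is Boolean.

If $a=1$, then $B=D=d$ and alternative 2 holds trivially. So assume $a\ge2$. Let $S$ be a separator with $|S|=\min\{B,D\}$, and colour nodes and free labels as in Section 4. Properties (P1)–(P3) still hold. We also use the following consequence of the disjointness of classes.

- **(P4)** If $|S_\Phi|=|S|$, then every member of $S$ lies in a class of $\Phi$, and taking labels is a bijection $S\to S_\Phi$.

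In the situation of (P4), we can count the $x\in S$ with a prescribed value of $\operatorname{rk}(x\wedge\Phi_j)$ by counting labels.

### Step 1. Colouring the flags

Every flag has a free label, because $|S|\le B<\binom na$. Call $\Phi$ *plain* if all its free labels have one colour, and give $\Phi$ that colour. Otherwise call $\Phi$ *special*.

Let $\Phi$ be special. By Lemma 6 and (P1), we have $|S_\Phi|=|S|=D\le B$. Moreover, $S_\Phi=N(I_\Phi)$ for a free label $I_\Phi$ whose colour differs from that of all other free labels. The other free labels are the non-neighbours of $I_\Phi$, and their number is
$$\binom na-1-D\ \ge\ \binom{n-1}{a-1}-1\ \ge\ 2 .$$
So $I_\Phi$ is uniquely determined, and $\mu>\nu\ge2$ by (2). Give $\Phi$ the colour of the non-neighbours of $I_\Phi$.

For a special flag, the number of non-neighbours of $I_\Phi$ that avoid a given index $i$ is
$$\begin{cases}B-(D-\mu)\ge2,& i\in I_\Phi,\\ B-(D+1-\nu)\ge1,& i\notin I_\Phi.\end{cases}\tag{3}$$

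### Step 2. Where the colour changes

Call $\Phi$ a *wall flag of type $i$* if its $i$-flip has the other colour.

**Claim A.** *A wall flag $\Phi$ of type $i$ is plain. Moreover, $|S|=B$, the set $S_\Phi$ consists of all $a$-sets avoiding $i$, and $i\ge b$.*

*Proof.* Let $\Psi$ be the $i$-flip of $\Phi$, and suppose that $\Phi$ is special. By (3), some non-neighbour $I$ of $I_\Phi$ avoids $i$. For any such $I$, property (P2) shows that $\tau_iI$ is free for $\Psi$, with colour opposite to that of $\Psi$. So $\Psi$ is special and $I_\Psi=\tau_iI$.

In particular $I$ is unique, so $i\notin I_\Phi$ by (3). Also $i+1\notin I_\Psi$. Exchanging the roles of $\Phi$ and $\Psi$ gives $i\notin I_\Psi$ and $i+1\notin I_\Phi$. Hence $I$ and $I_\Phi$ both avoid $i$ and $i+1$.

Replace an element of $I\setminus I_\Phi$ by $i+1$. The result is a second non-neighbour of $I_\Phi$ avoiding $i$, a contradiction. So $\Phi$ is plain, and by symmetry so is $\Psi$.

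By (P2), no label avoiding $i$ is free for $\Phi$. There are $B\ge|S|$ such labels. So they form all of $S_\Phi$, and $|S|=B$. The same holds for $\Psi$.

Suppose that $i<b$, and choose an $a$-set $I$ with $i\in I\subseteq[b]$. It is free for both flags. All members of $C_\Phi(I)$ and $C_\Psi(I)$ lie below $\Phi_b=\Psi_b$, so they have the same colour. Both flags are plain, so they have the same colour too, a contradiction. ∎

Thus flips in ranks below $b$ preserve colour. Applying Lemma 4(b) to $[\hat0,\Phi_b]$, we see that
$$\text{the colour of a flag $\Phi$ depends only on }\Phi_b,\dots,\Phi_n.\tag{4}$$

Let $W$ be the set of elements of rank at most $a$ that lie in flags of both colours. By (4), $W$ is closed downwards. By Lemma 4(b), every element of $W$ lies in a wall flag of each colour. For a wall flag $\Phi$, Claim A gives $[a]\in S_\Phi$, that is, $\Phi_a\in S$. Therefore
$$\text{every rank-$a$ element of $W$ belongs to }S.\tag{5}$$

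Call a node $x\notin S$ *deviant* if some flag through $x$ has the colour opposite to that of $x$.

### Step 3. If there is a deviant node, alternative 1 holds

Let $x$ be deviant. By (5), all flags through $x$ have the same colour. By (P3), each such flag $\Phi$ is special with $I_\Phi=[a]$. In particular $|S|=D$ and $\mu>\nu$, and (P4) applies with $S_\Phi=N([a])$.

Let $v$ be an atom.

- If $v\le x$, take a flag through $v$ and $x$. The members of $S$ above $v$ are those whose label contains $1$. There are exactly $\mu$ of them.
- If $v\not\le x$, Lemma 4(a) gives a coatom $h\ge x$ with $v\not\le h$. Take a flag through $x$ and $h$. A member of $S$ above $v$ is not below $h$, so its label contains $n$. There are at most $\nu$ such members.

Since $\mu>\nu$, the set $S$ determines the atoms below $x$, and hence determines $x$. So $x$ is the only deviant node.

Suppose that $x$ has a neighbour $x'\notin S$. Then $x$ and $x'$ have the same colour. They lie in two flags that agree in all ranks at least $b$. By (4), $x'$ is deviant too, which is impossible.

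So $S$ contains all neighbours of $x$. By the lower bound proved in Section 4, $x$ has at least $|S|$ neighbours. Hence $S$ is exactly the set of neighbours of $x$.

### Step 4. If there is no deviant node, alternative 2 holds

Now every flag through a node outside $S$ has the colour of that node. Both colours therefore occur among flags, so $\hat0\in W$. Wall flags exist, so $|S|=B$, and (P4) applies to every wall flag.

**Claim B.** *Every $x\in W$ of rank $k<a$ has at least $n-1-k$ upper covers in $W$.*

*Proof.* Consider the graph on the upper covers of $x$, two being adjacent if they have a common upper cover. It is $(n-1-k)$-connected, by Section 4 applied to ranks $1$ and $2$ of $[x,\hat1]$.

A cover outside $W$ lies only in red flags or only in blue flags. Call it *pure red* or *pure blue* accordingly. By (4), a pure red cover is not adjacent to a pure blue one. If both kinds occur, then the covers in $W$ form a separator, and the claim follows.

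So assume, by symmetry, that no cover is pure blue. Choose a blue wall flag $\Phi$ through $x$, of type $i$. Every $a$-set containing $i$ is free and blue for $\Phi$.

If $k=a-1$, a member of $C_\Phi([k]\cup\{i\})$ would be a blue node covering $x$, and hence a pure blue cover. So $k\le a-2$.

For each $j\in\{k+1,\dots,n\}$, choose an $a$-set $K\supseteq[k]\cup\{i,j\}$ and a node $z\in C_\Phi(K)$. This node is blue. By Lemma 5(b), some $y_j\in C_\Phi([k]\cup\{j\})$ lies below $z$.

The $y_j$ are $n-k$ distinct covers of $x$, and each lies in a blue flag. None is pure blue, so all belong to $W$. ∎

**Claim C.** *Every $x\in W$ of rank $a$ is a simplex.*

*Proof.* Let $u\lessdot x$. Then $u\in W$. By Claim A and (P4) for a wall flag through $u$, exactly $c$ members of $S$ lie above $u$. One of them is $x$, by (5). So exactly $c-1$ members $y\in S$ satisfy $x\wedge y=u$.

By Claim A and (P4) for a wall flag through $x$, exactly $a(c-1)$ members $y\in S$ satisfy $\operatorname{rk}(x\wedge y)=a-1$. Since $c\ge2$, the lattice $[\hat0,x]$ has exactly $a$ coatoms.

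The map sending a set of these coatoms to its meet is onto $[\hat0,x]$, by Lemma 4(a). That interval has at least $2^a$ elements, by Lemma 5(a). So the map is a bijection. It takes unions to meets, so $[\hat0,x]$ is Boolean. ∎

Let $W_k$ be the set of rank-$k$ elements of $W$. Count the chains $\hat0\lessdot x_1\lessdot\dots\lessdot x_a$ in $W$. Claims B and C, together with (5), give
$$|W_1|\,(n-2)\cdots(n-a)\ \le\ a!\,|W_a|\ \le\ a!\,B=(n-1)(n-2)\cdots(n-a).$$
Claim B also gives $|W_1|\ge n-1$. Hence $|W_1|=n-1=d$ and $W_a=S$.

Every member of $S$ is therefore a simplex whose $a$ vertices lie in $W_1$. Distinct members have distinct vertex sets, and $|S|=\binom da$. So every $a$-subset of $W_1$ occurs. This is alternative 2. ∎

## 6. Cell complexes

A regular cell complex, with the empty cell included, has the *intersection property* if the intersection of any two closed cells is a cell. A pure $d$-dimensional complex is *strongly connected* if any two $d$-cells are joined by a sequence of $d$-cells in which consecutive members share a $(d-1)$-cell. The graph $\mathcal G_{r,s}$ is defined as for polytopes.

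In a regular cell complex with the intersection property, the faces of a cell form a graded lattice. The order complex of an open interval $(x,y)$ is a link in the barycentric subdivision of the sphere $\partial y$. It therefore has the homology of a sphere of dimension $\operatorname{rk}y-\operatorname{rk}x-2$. This gives (L1) and (L2), so the face lattice of every cell is admissible.

If the complex decomposes a closed connected $(d-1)$-manifold, the same argument with links shows that its face poset, with a top element added, is admissible of rank $d+1$. So the lower bound of Theorem 1, and Theorem 2, hold for such decompositions.

**Proof of Corollary 3.** Let $S$ be a set of fewer than $\min\{B,D\}$ cells of dimension $r$. By Section 4, the $r$-faces outside $S$ of any one $d$-cell induce a connected subgraph.

By Lemma 5(a), every $(d-1)$-cell has at least $\binom d{r+1}=B$ faces of dimension $r$. One of them lies outside $S$. Hence the subgraphs belonging to two $d$-cells with a common $(d-1)$-cell intersect.

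Purity and strong connectivity now show that deleting $S$ leaves $\mathcal G_{r,s}(\mathcal C)$ connected. The graph has more than $B$ nodes, since a single $d$-cell supplies at least $\binom{d+1}{r+1}$. ∎

Cohen–Macaulay complexes are pure and strongly connected, so the case $s=r+1$ contains [1, Conjecture 6.2]. The simplex and the bipyramid show that Corollary 3 is sharp for all $r$, $s$ and $d$.

## References

1. C. A. Athanasiadis, *On the graph connectivity of skeleta of convex polytopes*, Discrete Comput. Geom. 42 (2009), 155–165; arXiv:0801.0939.
2. M. L. Balinski, *On the graph structure of convex polyhedra in $n$-space*, Pacific J. Math. 11 (1961), 431–434.
3. N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, *On the set of divisors of a number*, Nieuw Arch. Wiskunde (2) 23 (1951), 191–193.
4. B. Grünbaum, *On the facial structure of convex polytopes*, Bull. Amer. Math. Soc. 71 (1965), 559–560.
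5. D. Hathcock and J. Yu, *On the hypergraph connectivity of skeleta of polytopes*, arXiv:2010.05053.
6. K. Lee, *Uniquely balanced polyhedral complexes are highly connected*, arXiv:2611.19866.
7. G. T. Sallee, *Incidence graphs of convex polytopes*, J. Combin. Theory 2 (1967), 466–506.
8. J. Wang and H. Zhang, *Nontrivial independent sets of bipartite graphs and cross-intersecting families*, J. Combin. Theory Ser. A 120 (2013), 129–141; arXiv:1101.2257.
9. R. F. Wotzlaw, *Incidence Graphs and Unneighborly Polytopes*, doctoral thesis, Technische Universität Berlin, 2009.
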